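\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\DeclareMathOperator{\Map}{Map}
\newcommand{\m}[1]{{\protect\underline{#1}}}
\newcommand{\mB}{\m{B}}
\newcommand{\defemph}[1]{\textbf{#1}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[The Signed James Splitting]{On the splitting of the signed James construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hill's theorem that the signed James construction on a pointed $C_2$-space splits after one suspension by the regular representation. The splitting comes from the classical equivalence $\Sigma X_+\simeq S^1\vee\Sigma X$ and its norm, and it does not rely on a splitting of coinduced spaces. We then recover the Bredon homology of the signed James construction. Finally, we reprove the splitting of coinduction separately, using an explicit pinch map.
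\end{abstract}

\maketitle

\section{Sorting words by length}

Suppose first that $X$ is a pointed set, and let $J(X)$ be the monoid of words in $X$, with the basepoint as the identity. Sorting the words by length identifies $J(X)_+$ with $\bigvee_n X^{\wedge n}$. When $X$ is a space this sorting is discontinuous, since a letter can run into the basepoint and disappear. The failure is already visible on words of length at most one, where it is the difference between $X_+$ and $S^0\vee X$. One suspension removes that difference:
\begin{equation}\label{eq:Classical}
\Sigma X_+\simeq \Sigma(S^0\vee X).
\end{equation}

Now let $C_2$ act on $X$, and let it act on words by conjugating the letters and reversing their order. The result is the signed James construction $J^\sigma(X)$, introduced by Rybicki \cite{Rybicki} as a model for $\Omega^\sigma\Sigma^\sigma X$. The goal of this paper is a direct proof of the following result.

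\begin{theorem*}[{Hill \cite[Theorem 4.3]{Hill}}]
If $X$ has the homotopy type of a pointed $C_2$-CW complex, then there is a natural weak equivalence
\[
\Sigma^\rho J^\sigma(X)_+\simeq\bigvee_{k\geq 0}\Sigma^\rho N_e^{C_2}\big(i_e^\ast X^{\wedge k}\big)\wedge(S^0\vee X).
\]
\end{theorem*}

The idea is that \eqref{eq:Classical} uses a suspension coordinate and then gives it back. A word consists of pairs of letters interchanged by $C_2$, with perhaps one letter in the middle. Since
\[
S^\rho\cong S^\sigma\wedge S^1\cong N_e^{C_2}S^1,
\]
a single copy of $S^\rho$ lets us apply \eqref{eq:Classical} to the middle letter and its norm to each of the pairs, one after another. This replaces every $X_+$ by $S^0\vee X$, after which the longest words form a wedge summand.

Hill's argument first splits $\Sigma^\sigma\Map(C_2,X)$, by constructing a twisted join, attaching a cone to it, and comparing two quotients of the result \cite[Theorem A.4]{Hill}. This handles the fat wedge in $X^2$, and it is then invoked for the fat wedge in every $X^n$; the passage to larger $n$ is not written out there. We keep Hill's filtration by length, but treat all $n$ at once, with no join and no appeal to the splitting of coinduction. We assume no result from \cite{Hill}, nor the non-equivariant James splitting, and we make no connectivity hypothesis.

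The ingredients have a long history. Passing one suspension coordinate from factor to factor is standard in proofs of the splitting of James and Milnor \cite{James, Milnor}; see Devalapurkar--Haine \cite{DevHaine} for a modern account. Deducing a splitting by exchanging $X_+$ for $S^0\vee X$ is the idea of R.~Cohen's proof of the stable splitting of iterated loop spaces \cite{Cohen}, and an equivariant stable splitting appears in \cite[VII.5]{LMS}. What we add is the observation that the norm of \eqref{eq:Classical} makes this exchange available for the signed James construction after just one $\rho$-suspension.

The proof occupies Lemma~\ref{lem:Pinch} through Theorem~\ref{thm:Splitting}. We then deduce Hill's computation of the homology of $J^\sigma(X)$. An appendix, independent of the main proof, gives a formula for the splitting of coinduction.

\subsection*{Notation and conventions}
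Spaces are compactly generated and weak Hausdorff. Maps, homotopies, homotopy types and cofibrations are pointed and equivariant unless we say otherwise. An \emph{equivalence} is a homotopy equivalence, and a \emph{weak equivalence} is a map inducing weak homotopy equivalences on underlying spaces and on fixed points. We call $X$ \emph{well-pointed} if $(X,x_0)$ is an equivariant NDR pair, as it is for a $C_2$-CW complex.

We write $\sigma$ and $\rho=1+\sigma$ for the sign and regular representations, and $x\mapsto\bar x$ for the action on $X$. The norm $NX=N_e^{C_2}i_e^\ast X$ is $X\wedge X$ with the action interchanging the factors. It commutes with smash products. The \emph{fat wedge} $F_n\subset X^n$ consists of the points with some coordinate equal to $x_0$.

We use three textbook facts, whose proofs apply unchanged to pointed $C_2$-spaces.
\begin{enumerate}
\item[(A)] Let $A\subset B$ and $A'\subset B'$ be cofibrations. A map $(B,A)\to(B',A')$ which is an equivalence on both spaces is a homotopy equivalence of pairs. If it is also the identity on $A=A'$, then it is a homotopy equivalence rel $A$ \cite[Chapter 6, \S5]{MayConcise}.
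\item[(B)] If $X$ is well-pointed, then $(X^n,F_n)$ is an NDR pair, equivariantly for permutations of the coordinates and for the action on $X$ \cite[Lemma A.4]{MayGeom}.
\item[(C)] If $A\subset B$ is a cofibration and $\Sigma A\to\Sigma B$ has a retraction up to homotopy, then for every $Z$ the Puppe sequence \cite[Chapter 8]{MayConcise} gives an exact sequence of groups
\[
1\to[\Sigma(B/A),Z]\to[\Sigma B,Z]\to[\Sigma A,Z]\to 1.
\]
\end{enumerate}

\section{Twisted powers of pairs}

\subsection{One letter}
Let $X$ be a well-pointed $C_2$-space. We compare two pairs of pointed spaces,
\[
P=(X_+,S^0)\qquad\text{and}\qquad Q=(S^0\vee X,S^0),
\]
where in the first $S^0=\{x_0\}_+$. Let $c\colon X_+\to S^0$ collapse $X$ to the non-basepoint, and let $q\colon X_+\to X$ be the identity on $X$. We need \eqref{eq:Classical} in the following relative form.

\begin{lemma}\label{lem:Pinch}
The pinch map
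\[
\theta\colon\Sigma X_+\to S^1\vee\Sigma X,\qquad
\theta(t\wedge x)=\begin{cases}2t\in S^1 & 0\leq t\leq\frac12,\\ (2t-1)\wedge x\in\Sigma X & \frac12\leq t\leq 1,\end{cases}
\]
is a natural equivalence of pairs $\Sigma P\to\Sigma Q$.
\end{lemma}
\begin{proof}
The map $c$ retracts $X_+$ onto $S^0$, and $q$ is the quotient by $S^0$. By (C), every element of $[\Sigma X_+,Z]$ is uniquely a product $(\Sigma c)^\ast a\cdot(\Sigma q)^\ast b$ with $a\in[S^1,Z]$ and $b\in[\Sigma X,Z]$. This product is $\theta^\ast(a,b)$, so $\theta$ is an equivalence by the Yoneda lemma. On the subspace $S^1$ it is the equivalence $t\mapsto\min(2t,1)$. Now apply (A).
\end{proof}

\subsection{Many letters}
Pairs have the usual smash product
\[
(B,A)\wedge(B',A')=(B\wedge B',\,A\wedge B'\cup B\wedge A'),
\]
where a space $Z$ counts as the pair $(Z,\ast)$. The norm of a pair is its smash square with the factors interchanged. Both operations preserve homotopies of pairs, by $h_t\wedge h_t'$ and $h_t\wedge h_t$ respectively, so both preserve equivalences of pairs.

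\begin{definition}
Let $n=2k+\epsilon$ with $\epsilon\in\{0,1\}$. The \defemph{$n$th twisted power} of a pair or space $R$ is
\[
R^{[n]}:=(NR)^{\wedge k}\wedge R^{\wedge\epsilon}.
\]
\end{definition}

\begin{proposition}\label{prop:Exchange}
For every $n$ there is a natural equivalence of pairs
\[
\Theta_n\colon\Sigma^\rho P^{[n]}\to\Sigma^\rho Q^{[n]}.
\]
\end{proposition}
\begin{proof}
Since $S^\rho\cong S^\sigma\wedge S^1\cong NS^1$, Lemma~\ref{lem:Pinch} gives equivalences of pairs
\[
S^\sigma\wedge\theta\colon S^\rho\wedge P\to S^\rho\wedge Q
\qquad\text{and}\qquad
N\theta\colon S^\rho\wedge NP\to S^\rho\wedge NQ.
\]
Each has $S^\rho$ as a factor of both its source and its target. We can therefore apply them in turn to the $k+\epsilon$ factors of $P^{[n]}$, each time smashing with the identity of the other factors. Let $\Theta_n$ be the composite.
\end{proof}

It remains to identify the two pairs. Let $C_2$ act on $X^n$ by
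\begin{equation}\label{eq:Action}
(x_1,\dots,x_n)\mapsto(\bar x_n,\dots,\bar x_1).
\end{equation}
This interchanges the two entries of $(x_i,\bar x_{n+1-i})$ for $1\leq i\leq k$, and it conjugates the middle letter if there is one. In these coordinates,
\begin{equation}\label{eq:Pn}
P^{[n]}=\big(X^n_+,F_{n+}\big).
\end{equation}
On the other side, $(S^0\vee X)^{[n]}$ expands as a wedge of $2^n$ terms, permuted by $C_2$. One of them is $X^{[n]}$. The wedge $A_n$ of the others, those involving a factor $S^0$, is the subspace of the pair. Thus
\begin{equation}\label{eq:Qn}
Q^{[n]}=\big(A_n\vee X^{[n]},A_n\big).
\end{equation}

\section{The James filtration and its splitting}

\subsection{The filtration}
\begin{definition}[Rybicki \cite{Rybicki}]
Let $J^\sigma_n(X)$ be the quotient of $\coprod_{m\leq n}X^m$, with the action \eqref{eq:Action}, by the relation generated by deleting a coordinate equal to $x_0$. The \defemph{signed James construction} $J^\sigma(X)$ is the union of the $J_n^\sigma(X)$.
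\end{definition}

Write $J_n=J_n^\sigma(X)_+$ and $J_{-1}=\ast$. Deleting a basepoint coordinate defines an equivariant map $F_{n+}\to J_{n-1}$, which is continuous because it is so on each of the closed sets $\{x_i=x_0\}$. The relations involving $X^n$ say exactly that $F_n$ is glued to $J_{n-1}$ by this map. So, as in \cite[Lemma 4.2]{Hill}, we have a pushout square
\begin{equation}\label{eq:Pushout}
\begin{tikzcd}
F_{n+}\ar[r]\ar[d] & X^n_+\ar[d]\\
J_{n-1}\ar[r] & J_n.
\end{tikzcd}
\end{equation}
By (B), its horizontal maps are cofibrations when $X$ is well-pointed.

\subsection{The splitting}
\begin{theorem}\label{thm:Splitting}
Let $X$ have the homotopy type of a well-pointed $C_2$-space. In the natural diagram
\begin{equation}\label{eq:Zigzag}
\bigvee_{n\geq0}\Sigma^\rho X^{[n]}\hookrightarrow
\bigvee_{n\geq0}\Sigma^\rho(S^0\vee X)^{[n]}\xleftarrow{\ \bigvee\Theta_n\ }
\bigvee_{n\geq0}\Sigma^\rho X^n_+\longrightarrow\Sigma^\rho J^\sigma(X)_+,
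\end{equation}
the middle map is an equivalence, and the resulting composite from left to right is a weak equivalence.
\end{theorem}
\begin{proof}
Every term of \eqref{eq:Zigzag} preserves homotopies in $X$, so we may assume that $X$ is well-pointed. By Proposition~\ref{prop:Exchange}, \eqref{eq:Pn} and \eqref{eq:Qn}, the map $\Theta_n$ has a homotopy inverse as a map of pairs,
\[
\Psi\colon\big(\Sigma^\rho A_n\vee\Sigma^\rho X^{[n]},\,\Sigma^\rho A_n\big)\to\big(\Sigma^\rho X^n_+,\,\Sigma^\rho F_{n+}\big).
\]
Let $s_n$ be its restriction to $\Sigma^\rho X^{[n]}$. Then $\Psi$ factors as
\[
\Sigma^\rho A_n\vee\Sigma^\rho X^{[n]}\xrightarrow{\ \Psi|\vee 1\ }
\Sigma^\rho F_{n+}\vee\Sigma^\rho X^{[n]}\xrightarrow{\ (\mathrm{incl},\,s_n)\ }\Sigma^\rho X^n_+.
\]
The first map and the composite are equivalences, so the second map is one. By (A) and (B), it is an equivalence rel $\Sigma^\rho F_{n+}$. It therefore remains an equivalence after gluing $\Sigma^\rho J_{n-1}$ to both sides along $\Sigma^\rho F_{n+}$. By \eqref{eq:Pushout}, this says that
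\[
\Sigma^\rho J_{n-1}\vee\Sigma^\rho X^{[n]}\to\Sigma^\rho J_n
\]
is an equivalence. By induction, $s_0,\dots,s_n$ induce an equivalence
\[
\bigvee_{m\leq n}\Sigma^\rho X^{[m]}\to\Sigma^\rho J_n.
\]
These maps are compatible as $n$ varies, and their union is the composite in \eqref{eq:Zigzag}. It is a weak equivalence, because fixed points and homotopy groups commute with unions of sequences of closed inclusions.
\end{proof}

Since $X^{[2k]}\vee X^{[2k+1]}\cong N(X^{\wedge k})\wedge(S^0\vee X)$, this is the theorem stated in the introduction.

\begin{remark}
Diagram \eqref{eq:Zigzag} is natural on the point-set level. To obtain a zigzag in which every arrow is a natural weak equivalence, take the homotopy pullback of its first two arrows. This maps by weak equivalences to both ends.
\end{remark}

\subsection{Bredon homology}
Let $\mB=\m{\pi}_0N_e^{C_2}H\F_2$ be the norm of $\F_2$, the Green functor with values $\Z/4$ at $C_2/C_2$ and $\Z/2$ at $C_2/e$. Put $\mB_\star=\m{\pi}_\star H\mB$ and $\mB_\star^{C_2}=\m{\pi}_\star(C_{2+}\wedge H\mB)$, graded on $RO(C_2)$. As in \cite[\S3.2]{Hill}, the norm of a graded $\F_2$-vector space $M$ with an ordered homogeneous basis $\{b\}$ is the free $\mB_\star$-module
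\[
N_e^{C_2}M=\bigoplus_b\Sigma^{|b|\rho}\mB_\star\ \oplus\ \bigoplus_{b<b'}\Sigma^{|b|+|b'|}\mB_\star^{C_2}.
\]
The deduction of the homology from the splitting is Hill's, and we include it for completeness.

\begin{corollary}[{\cite[Theorem 4.6]{Hill}}]
For $X$ as in Theorem~\ref{thm:Splitting}, there is an isomorphism
\[
\m{H}_\star\big(J^\sigma(X);\mB\big)\cong
\Big(\bigoplus_{k\geq0}N_e^{C_2}\big(\tilde H_\ast(i_e^\ast X;\F_2)^{\otimes k}\big)\Big)
\Box_{\mB_\star}\big(\mB_\star\oplus\tilde{\m{H}}_\star(X;\mB)\big).
\]
\end{corollary}
\begin{proof}
Let $W_k$ be a wedge of spheres $S^{|b|}$, one for each basis element $b$ of $\tilde H_\ast(i_e^\ast X;\F_2)^{\otimes k}$. The K\"unneth theorem gives an equivalence of $H\F_2$-modules
\[
H\F_2\wedge i_e^\ast X^{\wedge k}\simeq H\F_2\wedge W_k.
\]
The derived norm on spectra is symmetric monoidal and commutes with suspension spectra \cite{HHR}. Applying it, and extending scalars along the Postnikov section $N_e^{C_2}H\F_2\to H\mB$, gives $H\mB\wedge N(X^{\wedge k})\simeq H\mB\wedge NW_k$. Theorem~\ref{thm:Splitting} now yields
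\[
H\mB\wedge J^\sigma(X)_+\simeq\bigvee_{k\geq0}H\mB\wedge NW_k\wedge(S^0\vee X).
\]
Expanding the smash square shows that
\[
NW_k\cong\bigvee_bS^{|b|\rho}\ \vee\ \bigvee_{b<b'}C_{2+}\wedge S^{|b|+|b'|}.
\]
On homotopy Mackey functors, smashing an $H\mB$-module with $S^V$ shifts the grading by $V$, and smashing with $C_{2+}$ is the box product over $\mB_\star$ with $\mB_\star^{C_2}$ \cite{LewisMandell}. Taking $\m{\pi}_\star$ gives the formula.
\end{proof}

\appendix

\section{A pinch map for coinduction}

Hill also shows that coinduction splits after suspension by $\sigma$ alone. Here the usual pinch map for a product suffices, provided that the smash product is placed in the middle. That the splitting of $\Sigma(X\times X)$ becomes equivariant when the suspension coordinate is reversed was noted earlier by Kallel and Karoui, in discussing a splitting theorem of Vogt \cite[Remark 6.4]{KallelKaroui}.

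\begin{theorem}[{\cite[Theorem A.4]{Hill}}]
For $X$ as in Theorem~\ref{thm:Splitting}, there is a natural weak equivalence
\[
\psi\colon\Sigma^\sigma\Map(C_2,X)\to(C_{2+}\wedge\Sigma X)\vee\Sigma^\sigma NX.
\]
\end{theorem}
\begin{proof}
Identify $\Map(C_2,X)$ with $X\times X$, and $C_{2+}\wedge\Sigma X$ with two copies of $\Sigma X$ labelled by $C_2=\{e,\gamma\}$. In each case $\gamma$ acts by interchange. Take $S^\sigma=[-3,3]/\{\pm3\}$, and define an equivariant map by
\[
\psi\big(t\wedge(x,y)\big)=\begin{cases}
\gamma\wedge\frac{-t-1}{2}\wedge y & -3\leq t\leq-1,\\[2pt]
3t\wedge x\wedge y & -1\leq t\leq1,\\[2pt]
e\wedge\frac{t-1}{2}\wedge x & 1\leq t\leq3.
\end{cases}
\]
We may again assume that $X$ is well-pointed. The fixed points of both sides are the copy of $X$ given by $t=0$ and $x=y$, and there $\psi$ is the identity.

Now forget the action. Write $p_1$, $p_2$ and $\pi$ for the suspensions of the projections from $X\times X$ to its two factors and to $X\wedge X$. For any $Z$, composition with $\psi$ is the function
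\begin{align*}
[\Sigma X,Z]\times[\Sigma(X\wedge X),Z]\times[\Sigma X,Z]&\to[\Sigma(X\times X),Z],\\
(a,b,d)&\mapsto(p_2^\ast a)^{-1}\cdot\pi^\ast b\cdot p_1^\ast d.
\end{align*}
Given $g$ in the target, restriction to the two axes forces the values of $a$ and $d$. With these values, $p_2^\ast a\cdot g\cdot(p_1^\ast d)^{-1}$ is trivial on $\Sigma(X\vee X)$. The projections give a retraction up to homotopy onto $\Sigma(X\vee X)$, so by (C) this element is $\pi^\ast b$ for a unique $b$. The function is therefore a bijection, and $\psi$ is an underlying equivalence.
\end{proof}

\end{document}
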